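\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\bk}{\mathbf{k}}
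\newcommand{\bj}{\mathbf{j}}

\title[Geometric contraction of random splittings]{Geometric contraction and mixing for degenerately damped random splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Herzog and Mattingly obtained stretched exponential return-time bounds for a random splitting of the Galerkin 2D Euler equations damped on two or three modes. We prove exponential bounds. The forcing only has to generate the two lowest modes, with no non-resonance condition, and for such forcing we determine exactly which sets of damped modes give exponential relaxation. If the forcing generates every coordinate, the chain converges exponentially fast to a unique stationary measure. The logarithm in the earlier drift estimate nevertheless cannot be removed: halving a norm of size $R$ can take of order $\log\log R$ steps. We also find the exact condition on the forcing under which the Lorenz '96 splitting contracts.
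\end{abstract}

\maketitle

\section{Introduction and Motivation}

A system that is driven in some directions and damped in others can settle down only if its conservative dynamics carries energy from the first group to the second. The speed of this transport limits the speed of relaxation. The standard finite-dimensional model is
\[
\dot q=V(q)-\Lambda q+\beta,
\]
where $V$ is quadratic and conserves $|q|$, and $\Lambda\geq0$ has a large kernel. Partial damping of the 2D Euler equations is discussed in \cite{EHS}. With white-in-time forcing, stationary measures were constructed in \cite{BL} for several models with small kernels. They were constructed in \cite{BBCL} for generic nonlinearities when more than a third of the modes are damped, and with a single damped mode when the nonlinearity is resampled in time.

Agazzi, Mattingly and Melikechi \cite{AMM} introduced \emph{random splittings}, in which the elementary interactions making up the equation act one after another for independent random times. They proved exponential convergence to equilibrium for suitably forced, fully damped models. The work closest to ours is that of Herzog and Mattingly \cite{HM}, who allowed the number of damped modes to be independent of the dimension. Let $\cP$ be the transition operator of the splitting and let $H(q)=1+|q|$. For Galerkin truncations of 2D Euler, with damping on two or three extreme modes and a non-resonant forcing of the lowest modes, their main theorem is
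\begin{equation}\label{eq:HM}
\cP H-H\leq-\frac{cH}{\log (2H)}+C .
\end{equation}
This yields a stationary measure and return-time tails bounded by $e^{-c\sqrt n}$. They leave open whether the logarithm can be removed, and they do not prove convergence to equilibrium. For Lorenz '96 with one damped mode they prove a geometric bound when every mode is forced and the time step is small, and they expect that less forcing suffices.

We settle these questions. The logarithm in \eqref{eq:HM} cannot be removed, even if $\cP$ is replaced by a fixed power (Theorem~\ref{thm:lower}). However, it reflects only an initial delay. We construct a function $U$ with
\[
H\leq U\leq CH\log^2(2H),\qquad \cP U\leq\rho U+C,\qquad \rho<1,
\]
so return times have exponential tails. This holds for every time step and every forcing whose support generates the two lowest modes, under a condition on the damping that we show is necessary (Theorem~\ref{thm:main}). If the support generates all coordinates, the chain mixes exponentially fast without any additive noise (Theorem~\ref{thm:mix}). Two damped modes and three forced real coordinates suffice at every resolution. For Lorenz '96, two forced modes suffice (Theorem~\ref{thm:lorenz}). All constants depend on the dimension and the time step, and we make no claim about the unsplit equations.

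The mechanism is as follows. A state concentrated on one intermediate mode lies near a saddle of a three-mode interaction. If its relative distance from the separatrix is $e^{-L}$, then this interaction moves a fixed fraction of the energy with probability about $1/L$. This is the event used in \cite{HM}. We use instead the event that two successive interactions replace $L$ by about $L/2$, whose probability is bounded below. The main work is to show that such gains survive the other interactions, in whatever order these occur.

Besides the saddle mechanism of \cite{HM}, we borrow several ideas. Controlling negative powers by Remez-type inequalities, and summing them into a drift function, is modelled on \cite{KM,EsM}. Generating modes by brackets with constant vector fields is as in \cite{EM}. The necessity of damping at both ends of the spectrum is a version of Fj{\o}rtoft's argument \cite{Fj}.

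\vspace{1ex}
\noindent\textbf{Paper Organization:}
Section~\ref{sec:general} contains notation and two general lemmata. Section~\ref{sec:lorenz} treats Lorenz '96, where there are no separatrices and the method is simplest. Section~\ref{sec:euler} states and proves the results for Euler.

\section{General Results for Random Splittings}\label{sec:general}

\subsection{Notation}
A splitting is a list of $m$ complete smooth vector fields on $\R^d$, with flows $\varphi^a_t$. Fix $h>0$, let $\tau$ be exponential with mean $h$, and put
\[
\sP_ag(q)=\E\, g(\varphi^a_\tau(q)).
\]
For a word $w=a_1\cdots a_n$ let $\sP_w=\sP_{a_1}\cdots\sP_{a_n}$. Thus $\mu\sP_w$ is obtained from a measure $\mu$ by running $a_1,\dots,a_n$ in this order for independent times. A \emph{cycle} is a word using each member of the list once. The random splitting $(X_n)$ is the Feller chain with kernel
\[
\cP=\frac1{m!}\sum_{w\text{ a cycle}}\sP_w,\qquad \cP_n=\cP^n .
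\]
In both of our models $H(\varphi^a_t(q))\leq H(q)+Ct$ for $t\geq0$.

Positive constants $c,C$ may change from line to line. They may depend on the model and on $h$, but never on the initial condition.

\subsection{Return times}
Let $n_R=\min\{n\geq0:H(X_n)\leq R\}$. The following facts are standard.

\begin{lemma}\label{lem:drift}
Let $r\geq1$ and let $U\geq H^r$ be finite and measurable, with $\cP U\leq\rho U+C$ for some $\rho\in(0,1)$. Then $\cP_nH^r\leq\rho^nU+C/(1-\rho)$. Stationary measures exist, and each of them integrates $H^r$. For $R$ large,
\[
\PP_q(n_R>n)\leq\Big(\frac{1+\rho}2\Big)^nU(q).
\]
\end{lemma}

\begin{proof}
Iteration gives the first bound, and the Krylov--Bogolyubov theorem gives existence. If $\mu$ is stationary, then $\int\min(H^r,k)\,d\mu\leq\int\min(\cP_nH^r,k)\,d\mu$. Let $n\to\infty$ and then $k\to\infty$. Finally, $\cP U\leq\frac{1+\rho}2U$ on $\{H>R\}$ for large $R$, and we iterate this up to time $n_R$.
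\end{proof}

\subsection{Small values along a flow}
Say that $f:\R\to\R$ has \emph{type $(n,b)$}, where $n\geq2$, if it solves a homogeneous linear differential equation with constant coefficients, of order at most $n$, whose characteristic roots have real parts in $[-b,b]$. The Tur\'an--Nazarov inequality \cite{Na} states that, for a bounded interval $J$ and a set $E\subset J$ of positive measure,
\begin{equation}\label{eq:TN}
\sup_J|f|\leq e^{b|J|}\Big(\frac{C_0|J|}{|E|}\Big)^{n-1}\sup_E|f|,
\end{equation}
with $C_0$ an absolute constant. It is usually stated for distinct roots, and repeated roots follow by taking limits. We combine it with the identity
\begin{equation}\label{eq:mixture}
\PP(\tau\in E)=h^{-2}\int_0^\infty|E\cap[0,t]|\,e^{-t/h}\,dt .
\end{equation}

\begin{lemma}\label{lem:remez}
Given $n,b,h$, there are $\theta_0\in(0,1/4]$ and $C$ with the following property. If $f$ has type $(n,b)$, $\sigma>0$, and $\sup_{[0,t]}|f|\geq\sigma\min(1,t^2)$ for all $t>0$, then
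\[
\E|f(\tau)|^{-\theta}\leq C\sigma^{-\theta},\qquad 0<\theta\leq\theta_0 .
\]
In particular $\E|f(\tau)|^{-\theta}\leq C|f(0)|^{-\theta}$ for every $f$ of type $(n,b)$.
\end{lemma}

\begin{proof}
Choose $\theta_0\leq1/(2n)$ with $2b\theta_0<1/h$. By \eqref{eq:TN} and the trivial bound $t$,
\[
|\{s\in[0,t]:|f(s)|\leq\epsilon\sigma\}|\leq Ct\Big(\frac{e^{bt}\epsilon}{\min(1,t^2)}\Big)^{2\theta_0}.
\]
Hence $\PP(|f(\tau)|\leq\epsilon\sigma)\leq C\epsilon^{2\theta_0}$ by \eqref{eq:mixture}. Integrating in $\epsilon$ gives the claim.
\end{proof}

\section{Transfer to the Damped Mode: the Lorenz '96 Splitting}\label{sec:lorenz}

Let $d\geq4$ and $\beta\in\R^d$, and read indices modulo $d$. The splitting of \cite{HM} consists of
\[
V_j(q)=q_{j-1}(q_{j+1}e_j-q_je_{j+1}),\quad 1\leq j\leq d,\qquad V_\star(q)=\beta-q_1e_1 .
\]
Let $F=\{j:\beta_j\neq0\}$. A \emph{close pair} is a pair of indices at cyclic distance $1$ or $2$.

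\begin{theorem}\label{thm:lorenz}
Let $h>0$. If $F\cup\{i\}$ contains a close pair for every $i\neq1$, then $\cP_{2d}H\leq\rho H+C$ for some $\rho<1$. Otherwise there are arbitrarily large $q$ with $\cP_nH(q)\geq H(q)-Cn$ for all $n$.
\end{theorem}

For $d\geq6$ the condition simply says that $F$ contains a close pair.

\begin{proof}
Suppose that $i\ne1$ and $F\cup\{i\}$ has no close pair. Every $V_j$ vanishes on the span of these coordinates, and $V_\star$ preserves this span. Starting from a large multiple of $e_i$, the $i$th coordinate changes only by $\beta_i\tau$ in each cycle. This proves the second assertion.

For the first, note that every coordinate has type $(2,1)$ along every flow. For small $\theta$, Lemma~\ref{lem:remez} gives
\begin{align}
\sP_a|q_k|^{-\theta}&\leq C|q_k|^{-\theta}&&\text{for all }a,k,\label{eq:L1}\\
\sP_\star|q_k|^{-\theta}&\leq C&&\text{for }k\in F,\label{eq:L2}\\
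\sP_j|q_k|^{-\theta}&\leq C\big((|q_j|+|q_{j+1}|)\min(1,|q_{j-1}|)\big)^{-\theta}&&\text{for }k=j,j+1.\label{eq:L3}
\end{align}
For \eqref{eq:L2} we used $q_k(t)-q_k(0)=\beta_kt$ when $k\neq1$, and $q_1(t)-e^{-t}q_1(0)=\beta_1(1-e^{-t})$. For \eqref{eq:L3} we used that $V_j$ rotates $(q_j,q_{j+1})$ at speed $|q_{j-1}|$.

Start from $q$ with $|q|\geq1$. Say that coordinate $k$ \emph{has size $\sigma$} at time $n$ if $\E_q|X_n\cdot e_k|^{-\theta}\leq C\sigma^{-\theta}$, with $\theta>0$ and $C$ independent of $q$. By \eqref{eq:L1} this property survives any bounded number of flows. Condition on the order of a cycle and apply \eqref{eq:L3} and the Cauchy--Schwarz inequality, halving $\theta$. We obtain the following rule: if $j-1$ has size $1$ and one of $j,j+1$ has size $\sigma$, then one cycle later both $j$ and $j+1$ have size $\sigma$.

The largest coordinate $i$ has size $|q|$ at time $0$. Suppose $i\neq1$. By \eqref{eq:L2}, all of $F\cup\{i\}$ has size $1$ at time $1$. The rule extends a close pair to three consecutive indices, and then to all indices by time $d$. It then carries size $|q|$ from $i$ to $1$. So for every $i$, coordinate $1$ has size $|q|$ at time $n=2d-1$.

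For large $|q|$, Markov's inequality now shows that $|X_n\cdot e_1|\geq c|q|$ and $|X_n|\leq2|q|$ with probability at least $1/2$. If the next cycle begins with $V_\star$, run for a time in $[1,2]$, then $H$ drops by at least $c|q|$. The expected total of all increases of $H$ is at most $C$. Hence $\cP_{2d}H(q)\leq H(q)-c|q|+C$.
\end{proof}

\section{The Splitting of Galerkin 2D Euler}\label{sec:euler}

We write the model of \cite[Section 5]{HM} in compact notation. Fix $N\geq4$. The \emph{modes} are the elements of $\mathscr Z=\{0,\dots,N\}^2\setminus\{0\}$. The real coordinates are labelled by the \emph{indices} $\sA=\mathscr Z\times\Z/2\Z$, with $q_{(\bk,0)}=a_\bk$ and $q_{(\bk,1)}=b_\bk$. Thus $d=|\sA|=2N(N+2)$. For an index $x$ with mode $\bk$ put $|x|=|\bk|$. A \emph{shell} is a nonempty level set of $|x|$. An index is \emph{lowest} if $|x|=1$, that is, if its mode is $(1,0)$ or $(0,1)$.

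A \emph{triad} is a set of three indices $T=\{x,y,z\}$ with $x+y=z$, where the modes $\bj,\bk$ of $x,y$ are not collinear. We label it so that $|x|\leq|y|<|z|$, and set
\[
A=|y|^{-2}-|z|^{-2}>0,\qquad B=|x|^{-2}-|y|^{-2}\geq0,\qquad v_T=Ae_x-(A+B)e_y+Be_z .
\]
Its vector field is
\begin{equation}\label{eq:triad}
V_T(q)=\kappa\big(-Aq_yq_z\,e_x+(A+B)q_xq_z\,e_y-Bq_xq_y\,e_z\big),
\end{equation}
where $\kappa=\pm\,\bj\cdot\bk^\perp/4\pi\ne0$. The sign will play no role. The flow conserves $\sum q_x^2$ and $\sum|x|^{-2}q_x^2$. If $B=0$ we call $T$ a \emph{rotation}, since it rotates $(q_x,q_y)$ at speed $|\kappa Aq_z|$. If $B>0$ it is an Euler \emph{top}, with \emph{middle} index $y$ and \emph{outer} indices $x,z$.

The splitting consists of all the fields $V_T$, the damping field $-\Lambda q$, and finitely many constant forcing fields $\beta^p$. It does not matter whether a triad is listed more than once. The matrix $\Lambda$ is diagonal, with entry $\lambda_\bk\geq0$ at both indices of mode $\bk$. The mode and its indices are \emph{damped} if $\lambda_\bk>0$.

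\subsection{Statement of the main results}
Let $F=\{x:\beta^p_x\neq0\text{ for some }p\}$. Two indices of a triad $T$ \emph{generate} the third if $v_T$ is nonzero at the third. Let $\overline F$ be the closure of $F$ under generation. It labels the smallest coordinate subspace that is invariant under the splitting. We call the forcing \emph{laminar} if $F$ consists of lowest indices.

\begin{assumption}\label{ass:F}
$\overline F$ contains an index with mode $(1,0)$ and an index with mode $(0,1)$.
\end{assumption}

\begin{example}
The assumption holds if both lowest modes are forced, whatever the coefficients. It also holds if the modes $\bk$, $\bk+(1,0)$ and $\bk+(0,1)$ are forced, for any $\bk$ with $1\leq k_1,k_2<N$. If $a_{(1,0)}$, $a_{(0,1)}$ and $b_{(1,1)}$ are forced, then $\overline F=\sA$. Indeed, two rotations generate $b_{(1,0)}$ and $b_{(0,1)}$, and every other index is then reached by adding and subtracting lowest indices.
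\end{example}

\begin{theorem}\label{thm:main}
Let $h>0$ and suppose that Assumption~\ref{ass:F} holds. The following are equivalent.
\begin{itemize}
\item[(i)] The mode $(N,N)$ is damped, and so is at least one of $(1,0)$ and $(0,1)$. If the forcing is laminar, both $(1,0)$ and $(0,1)$ are damped.
\item[(ii)] For every $r\geq1$ there are $\rho\in(0,1)$, $C>0$ and a measurable function $U$ with
\[
H^r\leq U\leq CH^r\log^2(2H),\qquad \cP U\leq\rho U+C .
\]
\item[(iii)] There are $c,C>0$ with $\cP_nH\leq Ce^{-cn}H^C+C$ for all $n$.
\end{itemize}
\end{theorem}

\begin{remark}
Each of the hypotheses (DF1) and (DF2) of \cite{HM} implies Assumption~\ref{ass:F} and (i). By Lemma~\ref{lem:drift}, (ii) gives exponential tails for return times, and stationary measures with all polynomial moments. Some forcing is needed, since without it every undamped axis consists of fixed points. We do not claim that Assumption~\ref{ass:F} is necessary, nor that (i) is necessary for a stationary measure merely to exist.
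\end{remark}

\begin{theorem}\label{thm:mix}
Let $h>0$. Suppose that $\overline F=\sA$, and that $(N,N)$ and one of $(1,0),(0,1)$ are damped. Then there is a unique stationary measure $\mu_*$, and
\[
\|\cP_n(q,\cdot)-\mu_*\|_{\mathrm{TV}}\leq CH(q)e^{-cn},\qquad q\in\R^d,\ n\geq0 .
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $h>0$ and the forcing be arbitrary, and let $\sK$ be a shell with no damped index. For every $\gamma\in(0,1)$ there is $C$ such that
\[
\cP_nH(q)-H(q)\geq-\frac{C^nH(q)}{\log^\gamma(2H(q))}
\]
for all $n\geq1$ and all $q$ supported in $\sK$.
\end{theorem}

\begin{remark}
When some shell is undamped, the power of the logarithm in \eqref{eq:HM} is therefore optimal, and $\cP_nH\leq\rho H+C$ fails for every $n$ and every $\rho<1$. If Assumption~\ref{ass:F} and (i) also hold, then Theorems~\ref{thm:main} and~\ref{thm:lower} give matching bounds on the delay:
\[
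\sup_{H(q)=R}\min\{n:\cP_nH(q)\leq R/2\}\asymp\log\log R\qquad\text{as }R\to\infty .
\]
\end{remark}

\subsection{Preliminary observations}
We work with the vector of squares $u=(q_x^2)_{x\in\sA}$. Along the flow of $T$ we have $\dot u=-2\kappa q_xq_yq_z\,v_T$, so $u$ moves on a line. For a top $T$ define
\begin{gather*}
\Delta_T(u)=\frac{u_x}A-\frac{u_z}B,\qquad D=|\Delta_T(u)|,\qquad
\xi=\min\Big(\frac{u_x}A,\frac{u_z}B\Big),\\
M=\xi+\frac{u_y}{A+B},\qquad \pi u=u-\xi v_T .
\end{gather*}
We add a subscript $T$ when needed. The flow of $T$ conserves $D$, $M$ and $\pi u$, and its separatrices lie in $\{D=0\}$. If any two of $u_x,u_y,u_z$ are at least $\sigma$, then $M\geq c\sigma$.

Suppose that $M>0$ and $\xi=u_x/A$; the case $\xi=u_z/B$ is symmetric. Write $q_x=\sqrt{AM}\sin\phi$ and $q_y=\sqrt{(A+B)M}\cos\phi$. Then \eqref{eq:triad} gives $\dot\phi=-\kappa\sqrt{A(A+B)}\,q_z$. Here $q_z^2=B(D+\xi)$, and $q_z$ vanishes only at an equilibrium. After changing the sign of $\phi$ if necessary,
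\begin{equation}\label{eq:pendulum}
\xi=M\sin^2\phi,\qquad\dot\phi=\omega\sqrt{D+\xi},\qquad
\dot\xi^2=4\omega^2\xi(\xi+D)(M-\xi),
\end{equation}
where $\omega=|\kappa|\sqrt{AB(A+B)}$. If $M=0$, the state is an equilibrium.

From now on $\theta$ is the number $\theta_0$ of Lemma~\ref{lem:remez} for $n=d$ and $b=2\max\lambda_\bk$. Let $\nu^p=((\beta^p_x)^2)_{x\in\sA}$.

\begin{lemma}[One flow]\label{lem:one}
Let $\ell$ be a linear form on $\R^\sA$ and let $g(q)=|\ell(u)|^{-\theta}$. The following bounds hold with constants independent of $\ell$.
\begin{itemize}
\item[(a)] If $a$ is the damping, then $\sP_ag\leq Cg$.
\item[(b)] If $a$ is the forcing $\beta^p$, then $\sP_ag\leq C(|\ell(u)|+|\ell(\nu^p)|)^{-\theta}$.
\item[(c)] For a rotation, $\sP_Tg\leq C\big(|\ell(u)|+|\ell(v_T)|(u_x+u_y)\min(1,u_z)\big)^{-\theta}$.
\item[(d)] For a top, $\sP_Tg\leq Cg+C\big(|\ell(\pi u)|+|\ell(v_T)|D\big)^{-\theta}$.
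\item[(e)] For a top, on $\{M\geq c_0\}$ with $c_0>0$,
\[
\sP_Tg\leq C(c_0)\big(|\ell(\pi u)|+|\ell(v_T)|\min(D,M)\big)^{-\theta}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $f(t)$ be $\ell(u)$ evaluated along the flow. In (a), $f$ has type $(d,2\max\lambda_\bk)$. In (b), $f$ is a polynomial of degree at most two with $t^2$-coefficient $\ell(\nu^p)$, so its oscillation on $[0,t]$ is at least $|\ell(\nu^p)|t^2/4$. In (c), $f$ is a constant plus $A^{-1}\ell(v_T)(u_x+u_y)\sin^2(\phi_0+\kappa Aq_zt)$. The oscillation of $\sin^2$ on an interval of length $l$ is at least $c\min(1,l^2)$. So (a)--(c) follow from Lemma~\ref{lem:remez}.

For a top, $f(t)=\ell(\pi u)+\ell(v_T)\xi_t$. If $\ell(v_T)=0$ or $M=0$, there is nothing to prove. Otherwise we may normalize so that $f(t)=\xi_t-\zeta$, where $\zeta=-\ell(\pi u)$. We claim that
\begin{equation}\label{eq:claim}
|\{s\in[0,t]:|f(s)|\leq\epsilon\varrho\}|\leq Ct\sqrt\epsilon
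\quad\text{whenever}\quad
0<\varrho\leq\min\Big(\frac{|\zeta|+D}2,\ \sup_{[0,t]}|f|\Big).
\end{equation}
We may assume $\epsilon<1$. Let $J$ be a component of $\{s\in[0,t]:|f(s)|<\varrho\}$. This set is not all of $[0,t]$, so $\sup_J|f|=\varrho$. Since $\xi\geq0$, on $J$ we have $|\xi-|\zeta||<\varrho$, and hence
\[
\tfrac12(|\zeta|+D)\leq\xi+D\leq\tfrac32(|\zeta|+D).
\]
By \eqref{eq:pendulum}, $\dot\phi$ varies on $J$ by a factor of at most $\sqrt3$. The function $\phi\mapsto M\sin^2\phi-\zeta$ has type $(3,0)$. Applying \eqref{eq:TN} to it on $\phi(J)$ and changing variables gives $|\{s\in J:|f(s)|\leq\epsilon\varrho\}|\leq C|J|\sqrt\epsilon$. Summing over $J$ proves \eqref{eq:claim}.

Take $\varrho=\frac12\min(|f(0)|,|\zeta|+D)$. Then \eqref{eq:mixture} and \eqref{eq:claim} give $\PP(|f(\tau)|\leq\epsilon\varrho)\leq C\sqrt\epsilon$ if $\varrho>0$. This proves (d), because $\theta<1/2$.

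For (e), put $\sigma=|\zeta|+\min(D,M)$, which we may assume is positive. We check that
\begin{equation}\label{eq:osc}
\sup_{[0,t]}|f|\geq c\sigma\min(1,t^2).
\end{equation}
If $|\zeta|\geq2M$, then $|f|\geq\sigma/3$ at all times. So assume that $\sigma\leq3M$, and also that $|f|\leq\sigma/2$ on $[0,t]$. Then $\xi+D\geq\sigma/2$ on $[0,t]$, so $\phi$ advances by at least $ct\sqrt\sigma$. The oscillation of $f$ is therefore at least $cM\min(1,\sigma t^2)\geq c\sigma\min(1/3,c_0t^2)$. This proves \eqref{eq:osc}. Now apply \eqref{eq:claim} with $\varrho=c\sigma\min(1,t^2)$ and $c\leq1/2$. It gives
\[
|\{s\in[0,t]:|f(s)|\leq\epsilon\sigma\}|\leq C\max(1,t)\sqrt\epsilon,
\]
and (e) follows from \eqref{eq:mixture}.
\end{proof}

The next lemma is the counterpart of the thermalization theorem of \cite{HM}. It asks for less transfer, and in return the probability does not degenerate.

\begin{lemma}[Amplification]\label{lem:amp}
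For a top with $D\geq c_0>0$,
\[
\PP\Big(\xi_\tau\geq\tfrac12\sqrt{M\min(D,M)}\Big)\geq c(c_0)>0 .
\]
\end{lemma}

\begin{proof}
Assume $M>0$. By \eqref{eq:pendulum}, $\xi$ has period $t_*\leq C/\sqrt{c_0}$. The density of $\tau$ modulo $t_*$ is at least $e^{-t_*/h}/t_*$. It therefore suffices to bound from below the fraction of a period spent in the given set.

Put $\delta^2=\min(D/M,1)$. This fraction is the relative weight of $\{\sin^2\phi\geq\delta/2\}$ in $[0,\pi/2]$ for the weight $(D/M+\sin^2\phi)^{-1/2}$. The set contains $[\pi/4,\pi/2]$, which suffices when $\delta$ is bounded below. As $\delta\to0$, the set has weight $\frac12\log(1/\delta)+O(1)$, while the whole interval has weight $\log(1/\delta)+O(1)$.
\end{proof}

\subsection{The key lemmata}
Let $\cN\subset\R^\sA$ be a subspace, and let $\|\ell\|_\cN$ be the norm of the restriction of a linear form $\ell$ to $\cN$. For a finite measure $\mu$ on the phase space put
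\[
[\mu]_\cN=\sup_{\|\ell\|_\cN=1}\int|\ell(u)|^{-\theta}\,\mu(dq).
\]
We write $[\mu]_\nu$ when $\cN=\R\nu$. A bound $[\mu]_\cN\leq C\sigma^{-\theta}$ says that $u$ is spread out at scale $\sigma$ in the directions of $\cN$. Only finitely many subspaces will be used, so constants may depend on them.

The quantity $[\mu]_\cN$ does not increase when $\mu$ is restricted, and $[\mu]_{\cN+\cN'}\leq C([\mu]_\cN+[\mu]_{\cN'})$. Suppose that $\mu$ has mass at least $c$, that $[\mu]_\cN\leq C\sigma^{-\theta}$, and that $\ell$ is a fixed form not vanishing on $\cN$. By Markov's inequality, $\{|\ell(u)|\geq c'\sigma\}$ carries at least half of the mass when $c'$ is small. Restriction to such sets will be called \emph{trimming}.

\begin{definition}
A subspace $\cN$ is \emph{resonant for the top} $T$ if $\Delta_T$ vanishes on $\cN$ but some vector in $\cN$ is nonzero at an outer index of $T$. It is \emph{non-resonant} if it is resonant for no top.
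\end{definition}

\begin{lemma}[Persistence]\label{lem:persist}
We have $[\mu\sP_a]_\cN\leq C[\mu]_\cN$ for every flow $a$ other than a top for which $\cN$ is resonant.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:one}(a)--(c), only a top $T$ needs attention. Let $\|\ell\|_\cN=1$. We must integrate the second term in Lemma~\ref{lem:one}(d). At each point, $\ell(\pi u)$ is the value of one of the two linear forms
\[
\ell(u)-\ell(v_T)u_x/A,\qquad\ell(u)-\ell(v_T)u_z/B .
\]
If $|\ell(v_T)|\leq\frac12\min(A,B)$, or if all vectors of $\cN$ vanish at $x$ and $z$, both forms have norm at least $1/2$ on $\cN$. The integral is then at most $C[\mu]_\cN$. In the remaining case $|\ell(v_T)|\geq c$, and $\Delta_T$ does not vanish on $\cN$ by hypothesis. The term is then at most $C|\Delta_T(u)|^{-\theta}$, whose integral is again at most $C[\mu]_\cN$.
\end{proof}

\begin{lemma}[Creation]\label{lem:create}
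Let $\mu$ have mass at most $1$ and let $\sigma\geq c_0>0$. The following hold with constants depending on $c_0$.
\begin{itemize}
\item[(a)] If $a$ is the forcing $\beta^p$, then $[\mu\sP_a]_{\nu^p}\leq C$.
\item[(b)] Suppose that $T$ is a rotation and $\mu$ is carried by $\{u_x+u_y\geq\sigma,\ u_z\geq c_0\}$, or that $T$ is a top and $\mu$ is carried by $\{\min(D,M)\geq\sigma\}$. Then $[\mu\sP_T]_{v_T}\leq C\sigma^{-\theta}$.
\item[(c)] If $T$ is a top, the restriction $\mu'$ of $\mu\sP_T$ to $\{\xi\geq\sigma\}$ satisfies $[\mu']_{v_T}\leq C\sigma^{-\theta}$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (a) and (b) are immediate from Lemma~\ref{lem:one}(b), (c) and (e). In (c), only initial points with $M\geq\sigma$ contribute. Let $\ell(v_T)=1$, so that $\ell(u)=\ell(\pi u)+\xi$. If $|\ell(\pi u)|\leq\sigma/2$, then $|\ell(u)|\geq\sigma/2$ on $\{\xi\geq\sigma\}$. Otherwise apply Lemma~\ref{lem:one}(e).
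\end{proof}

The line $\R v_T$ is resonant for the top $T$, so a second run of $T$ can undo the first. A second triad prevents this.

\begin{lemma}[Companions]\label{lem:comp}\leavevmode
\begin{itemize}
\item[(a)] Let $T$ be a top and $T'\neq T$ a triad. If $v_{T'}$ is nonzero at an outer index of $T$, then $\Delta_T(v_{T'})\neq0$. In particular, $\R v_{T'}$ is resonant for no top other than $T'$.
\item[(b)] Let $T=\{x,y,z\}$ be a top with $|x|=1$. Define its \emph{companion} by $T'=\{x,y-x,y\}$ if $y-x\in\sA$, and by $T'=\{x,z,z+x\}$ otherwise. Then $T'$ is a triad, and $\cN_T=\operatorname{span}(v_T,v_{T'})$ is non-resonant. If $T'$ is a top, then $\Delta_{T'}(v_T)\neq0$. If $T'$ is a rotation, its longest index is $y$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $\Delta_T(v_{T'})=0$, then $v_{T'}$ has nonzero entries of the same sign at both outer indices $x,z$ of $T$. This forces $T'$ to be a top with outer indices $x,z$. Its middle index is $z-x$, so $T'=T$.

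(b) By symmetry, let $x$ have mode $(1,0)$. Then $y$ has mode $(k_1,k_2)$ with $k_2\geq1$. If $k_1\geq1$, then $y-x\in\sA$. If $k_1=0$, then $z+x$ has mode $(2,k_2)$ and $T'$ is a top. In both cases $v_{T'}$ is nonzero at $x$, so $\Delta_T(v_{T'})\neq0$. The vector $v_T$ is nonzero at two indices of $T'$. If $T'$ is a top, one of these is outer, so $\Delta_{T'}(v_T)\neq0$. Thus $\cN_T$ is resonant for neither $T$ nor $T'$, and (a) excludes all other tops.
\end{proof}

\subsection{Reaching the lowest modes}
We next show that two cycles spread the lowest modes at scale $1$, from any initial condition. This step removes the need for conditions on the forcing coefficients.

\begin{proposition}\label{prop:seed}
Suppose that Assumption~\ref{ass:F} holds. There are indices $\iota_1,\iota_2$ with modes $(1,0),(0,1)$, an index $\chi$ with mode $(1,1)$ if the forcing is not laminar, and a non-resonant subspace $\cN_*$ on which none of these coordinates vanishes identically, with the following property. For every $q$ there is a measure $\mu\leq\cP_2(q,\cdot)$ of mass at least $c$ such that $[\mu]_{\cN_*}\leq C$.
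\end{proposition}

\begin{proof}
We build $\mu$ from $\delta_q$ by running flows and restricting, always keeping mass at least $c$. The flows will form two cycles, so multiplying by $(m!)^{-2}$ at the end gives $\mu\leq\cP_2(q,\cdot)$. The choices may depend on $q$. There are only finitely many possibilities, so the constants do not. Call a vector or subspace \emph{spread} if the corresponding quantity $[\mu]$ of the current measure is at most $C$.

Running all the forcing fields in succession spreads $\cN_0=\operatorname{span}_p\nu^p$, by Lemmas~\ref{lem:persist} and~\ref{lem:create}(a). If the forcing is laminar, then $\overline F=F$. Moreover $\cN_0$ is non-resonant, because the outer indices of a top lie in different shells. We take $\cN_*=\cN_0$ and complete the two cycles using Lemma~\ref{lem:persist}.

Suppose now that the forcing is not laminar. Then $\overline F$ contains an index with mode $(1,1)$. To see this, start from a forced index that is not lowest. If its mode lies on an axis, add a lowest index of $\overline F$ from the other axis. Then subtract lowest indices of $\overline F$, keeping both components positive. Each of these steps uses a top.

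We can therefore choose sets $F=F_0\subsetneq\dots\subsetneq F_n$, with $F_i=F_{i-1}\cup\{g_i\}$, where $g_i$ is generated from two indices of $F_{i-1}$ by a triad $T_i$. We stop at the first $n\geq0$ for which $F_n$ contains both a lowest index $\iota$ and an index $\chi$ with mode $(1,1)$. The triads $T_i$ are distinct. Call $T_i$ \emph{inward} if it is a top with middle index $g_i$. Say that a set $\sE$ of triads \emph{protects} a top $T\notin\sE$ if $v_{T'}$ is nonzero at an outer index of $T$ for some $T'\in\sE$.

\emph{Step 1: the first cycle.} End the first cycle with the inward tops, in increasing order of $i$. For each of them, record whether its variable $\xi$ is at least $1$ just after it has run. Restrict to the most likely record, and let $\sE$ be the set of inward tops for which $\xi\geq1$. By Lemmas~\ref{lem:create}(c), \ref{lem:persist} and~\ref{lem:comp}(a), $v_T$ is spread at the end of the cycle for every $T\in\sE$.

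Consider an inward top $T_i\notin\sE$ that is not protected by $\sE$. Just after its run, $\xi_{T_i}<1$. A later inward top $T_k$ can move an outer coordinate of $T_i$ only if $T_k\notin\sE$. That index is then outer in $T_k$ too, because $g_k\notin T_i$. Since $\xi_{T_k}<1$ after the run of $T_k$, the square of this coordinate increases by at most $C$. Hence $\xi_{T_i}\leq C$ at the end of the cycle.

\emph{Step 2: generation.} Begin the second cycle with the forcing fields. Restrict their times to $[0,1]$, and use $\cN_0$ to trim so that $u_x\geq c$ for $x\in F$. The following statements now hold for $i=0$, with inequalities understood $\mu$-almost everywhere:
\begin{itemize}
\item[(1)] $u_x\geq c$ for all $x\in F_i$;
\item[(2)] $v_T$ is spread for all $T\in\sE$;
\item[(3)] every inward $T_k\notin\sE$ with $k>i$ is protected by $\sE$ or satisfies $\xi_{T_k}\leq C$.
\end{itemize}
We pass from $i-1$ to $i$ by running at most the flow of $T=T_i$. Let $c'$ be small in terms of the constants so far. If $\{u_{g_i}\geq c'\}$ carries at least half of the mass, restrict to it and run nothing. By (2), this is always the case when $T\in\sE$. Otherwise $T\notin\sE$, and we restrict to $\{u_{g_i}<c'\}$. We claim that running $T$, with suitable restrictions, spreads $v_T$.

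If $T$ is a rotation, then (1) lets us apply Lemma~\ref{lem:create}(b). If $T$ is a top and $g_i$ is outer, then $M\geq c$ by (1), and $D\geq c$ because $c'$ is small. The same lemma applies. If $T$ is inward, then $M\geq\xi\geq c$ by (1), and there are two cases.
\begin{itemize}
\item If $T$ is protected, then (2) and Lemma~\ref{lem:comp}(a) let us trim so that $D\geq c$. We apply Lemma~\ref{lem:create}(b).
\item If $T$ is not protected, then $M\leq C$, by (3) and $u_{g_i}<c'$. If $\{D\geq1\}$ carries half of the mass, we restrict to it and apply Lemma~\ref{lem:create}(b). Otherwise we restrict to $\{D<1\}$. There $|\dot\xi|\leq C$ by \eqref{eq:pendulum}, so $\xi_\tau\geq c/2$ with probability bounded below. We apply Lemma~\ref{lem:create}(c).
\end{itemize}
This proves the claim. Add $T$ to $\sE$, and trim so that the squares of all coordinates moved by $T$ are at least $c$. Then (1) holds. Statement (2) holds by Lemmas~\ref{lem:persist} and~\ref{lem:comp}(a). Statement (3) holds because $T$ protects every later top whose outer coordinates it has moved.

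\emph{Step 3: conclusion.} Let $\{\iota_1,\iota_2\}=\{\iota,\chi-\iota\}$. By the choice of $n$, the rotation $T'=\{\iota_1,\iota_2,\chi\}$ is not among the $T_i$. For the same reason, a triad $T_i$ containing both $\chi$ and a lowest index must be $T_n$. So for at least one $k\in\{1,2\}$, the top $T=\{\iota_k,\chi,\iota_k+\chi\}$ is not among the $T_i$ either. Its companion is $T'$.

Run $T'$. This spreads $v_{T'}$ and leaves $u_\chi$ unchanged, so $M_T\geq c$. Trim so that $D_T\geq c$, and run $T$. Now $\cN_*=\cN_T$ is spread. Since it is non-resonant, it stays spread while we complete the cycle.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Suppose that Assumption~\ref{ass:F} and (i) hold. For $i=1,2$ let $\sT_i$ be the set of tops containing $\iota_i$. Let $K$ be a constant for which Lemma~\ref{lem:persist} holds for $\cN_*$ and for all $\cN_T$ with $T\in\sT_1\cup\sT_2$. Define
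\[
G_i=\sum_w(2mK)^{-|w|}\,\sP_w\Big(\sum_{T\in\sT_i}D_T^{-\theta}\Big)\in(0,\infty],
\]
where $w$ runs over all words, including the empty one. Thus $G_i$ measures how close the state is to the separatrices of these tops, both now and after further flows. By construction,
\begin{equation}\label{eq:G1}
G_i\geq D_T^{-\theta}\quad\text{for }T\in\sT_i,\qquad\sP_aG_i\leq2mK\,G_i\quad\text{for every flow }a.
\end{equation}

Let $\cN$ be $\cN_*$ or one of the spaces $\cN_T$ with $T\in\sT_i$. It is non-resonant, and the coordinate $\iota_i$ does not vanish on it. Since $\iota_i$ is an outer index of every top in $\sT_i$, none of the corresponding forms $\Delta$ vanishes on $\cN$. There are $m^n$ words of length $n$, so Lemma~\ref{lem:persist} gives
\begin{equation}\label{eq:G2}
\int G_i\,d\mu\leq C\sum_{n\geq0}m^n(2mK)^{-n}K^n[\mu]_\cN\leq C[\mu]_\cN .
\end{equation}
By Proposition~\ref{prop:seed} and Markov's inequality, there are $C_*\geq1$ and $p_0>0$ such that
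\begin{equation}\label{eq:S}
\cP_2(q,\cS)\geq p_0\quad\text{for all }q,\qquad\text{where}\quad
\cS=\{G_1\leq C_*,\ G_2\leq C_*,\ u_\chi\geq1/C_*\}.
\end{equation}
The condition on $u_\chi$ is omitted in the laminar case. Finally, put
\[
s_i=\max(1,G_i^{-1/\theta}),\qquad L_i=\log^+(H^2/s_i)\in[0,2\log H].
\]

\begin{lemma}[Dissipation or progress]\label{lem:dich}
There are $p_1,C_1>0$ with the following property. For every $L_0>0$ there are $\eta\in(0,1)$ and $R$ such that each $q\in\cS$ with $H(q)\geq R$ satisfies one of:
\begin{itemize}
\item[(a)] $\PP_q\big(H(X_1)\leq(1-\eta)H(q)\big)\geq\eta$;
\item[(b)] for some $i$, $L_i(q)\geq L_0$ and $\PP_q\big(L_i(X_1)\leq\frac12L_i(q)+C_1\big)\geq p_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $H=H(q)$. We prescribe the order of the cycle, at the cost of a factor $1/m!$. We also restrict all forcing times to $[0,1]$, so that the forcing adds at most $C$ to the norm.

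We first describe two ways to obtain (a). If a damped index has $u_x\geq\epsilon H^2$, running the damping for a time at least $1$ lowers the norm by $c\epsilon H$. If an undamped lowest index has $u_x\geq\epsilon H^2$, then by (i) the forcing is not laminar and $\chi-x$ is damped. Provided $u_\chi\geq c$, we run the rotation $\{x,\chi-x,\chi\}$. Lemma~\ref{lem:create}(b) and trimming give $u_{\chi-x}\geq c\epsilon H^2$, and we then run the damping. In both situations (a) follows, with $\eta$ and $R$ depending on $\epsilon$.

Choose $y$ with $u_y\geq|q|^2/d$. If $y$ is lowest or has mode $(N,N)$, we are done. Otherwise $y$ is the middle index of a top $T=\{\iota_i,y,\iota_i+y\}$. Indeed, if the mode of $y$ is $(k_1,k_2)$, we take $i=1$ when $k_1<N$ and $k_2\geq1$, and $i=2$ otherwise. For this top $M\geq cH^2$. Also $D\geq cs_i$, by \eqref{eq:G1} and $q\in\cS$. Therefore
\[
\sigma:=\tfrac12\sqrt{M\min(D,M)}\geq cH^2e^{-L_i(q)/2}\geq cH .
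\]
Run $T$ first and restrict to $\{\xi\geq\sigma\}$. By Lemmas~\ref{lem:amp} and~\ref{lem:create}(c), the resulting measure $\mu$ has mass at least $c$, and $[\mu]_{v_T}\leq C\sigma^{-\theta}$. Trim so that the squares of all three coordinates of $T$ are at least $c\sigma$. In the non-laminar case we still have $u_\chi\geq c$, whether or not $\chi\in T$.

If $L_i(q)<L_0$, then $u_{\iota_i}\geq ce^{-L_0/2}H^2$, and we obtain (a) as above.

If $L_i(q)\geq L_0$, let $T'$ be the companion of $T$. If $T'$ is a top, then $M_{T'}\geq c\sigma$, and Lemma~\ref{lem:comp}(b) lets us trim so that $D_{T'}\geq c\sigma$. If $T'$ is a rotation, it moves $\iota_i$ and its longest index is $y$. In either case Lemma~\ref{lem:create}(b) applies at scale $c\sigma$. Run $T'$ and then the rest of the cycle. By Lemmas~\ref{lem:persist} and~\ref{lem:comp}, the final measure $\mu'$ has mass at least $c$ and satisfies $[\mu']_{\cN_T}\leq C\sigma^{-\theta}$. By \eqref{eq:G2}, the set $\{s_i\geq c\sigma\}$ carries half of its mass. On this set
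\[
L_i(X_1)\leq\log^+(CH^2/\sigma)\leq\tfrac12L_i(q)+C_1 .
\]
No constant in this case depends on $L_0$, so (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i)$\Rightarrow$(ii). Fix $r\geq1$. For a constant $\Theta\geq1$ to be chosen, let
\[
W=H^r(\Theta+L_1)(\Theta+L_2).
\]
We first bound the possible growth of $W$. For $n\in\{1,2\}$ put $Y_0=(H(X_n)-H(q))^+$ and $Y_i=(L_i(X_n)-L_i(q))^+$. Since $s_i^{-\theta}=\min(1,G_i)$, \eqref{eq:G1} gives $\E_q(s_i(q)/s_i(X_n))^\theta\leq C$. Moreover,
\[
Y_i\leq2\log(1+Y_0)+\log^+\big(s_i(q)/s_i(X_n)\big).
\]
So every moment of $Y_0,Y_1,Y_2$ is bounded uniformly in $q$. Set
\[
\Xi_n=(1+Y_0/H(q))^r(1+Y_1/\Theta)(1+Y_2/\Theta)\geq1 .
\]
Then $W(X_n)\leq\Xi_nW(q)$, and there is $C_2\geq1$, independent of $\Theta$, such that
\begin{equation}\label{eq:Xi}
\E_q\Xi_n\leq1+C_2/\Theta\qquad\text{when }H(q)\geq\Theta .
\end{equation}

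Let $L_0=\max(4C_1,32C_2/(p_0p_1))$, and take $\eta$ and $R$ from Lemma~\ref{lem:dich}. Then choose $\Theta>\max(L_0,C_2,R)$ so large that $\delta:=4C_2/(p_0\Theta)\leq\eta^2$.

Let $q\in\cS$ with $H(q)\geq\Theta$. On the event in Lemma~\ref{lem:dich}(a),
\[
W(X_1)/W(q)\leq(1-\eta)\Xi_1\leq\Xi_1-\eta .
\]
On the event in Lemma~\ref{lem:dich}(b),
\[
\frac{\Theta+L_i(X_1)}{\Theta+L_i(q)}\leq1-\frac{L_i(q)}{4(\Theta+L_i(q))}\leq1-\frac{L_0}{8\Theta},
\]
so $W(X_1)/W(q)\leq\Xi_1-L_0/(8\Theta)$. The expected gain is at least $\min(\eta^2,p_1L_0/(8\Theta))\geq\delta$. Since $\cP W$ is bounded on bounded sets, we conclude that
\[
\cP W\leq(1+C_2/\Theta-\delta\one_\cS)W+C\qquad\text{on }\R^d .
\]
The factor in front of $W$ is positive. For $H(q)\geq\Theta$, \eqref{eq:S} and \eqref{eq:Xi} therefore give
\begin{align*}
\cP_3W(q)&\leq W(q)\,\E_q\big[(1+C_2/\Theta-\delta\one_\cS(X_2))\,\Xi_2\big]+C\\
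&\leq\big((1+C_2/\Theta)^2-\delta p_0\big)W(q)+C\ \leq\ (1-C_2/\Theta)W(q)+C .
\end{align*}
After enlarging $C$, this holds for all $q$. Define $\rho^3=1-C_2/\Theta$ and
\[
U=W+\rho^{-1}\cP W+\rho^{-2}\cP_2W .
\]
Then $\cP U\leq\rho U+C$ and $H^r\leq U\leq CW\leq CH^r\log^2(2H)$.

(ii)$\Rightarrow$(iii). This follows from Lemma~\ref{lem:drift}.

(iii)$\Rightarrow$(i). We show that if (i) fails, there are arbitrarily large $q$ with
\begin{equation}\label{eq:slow}
\cP_nH(q)\geq H(q)-Cn^2\qquad\text{for all }n.
\end{equation}
Taking $n$ to be a large multiple of $\log H(q)$ then contradicts (iii).

Suppose first that the highest or the lowest shell is undamped, and let $k_*$ be its radius. Define the seminorm $\Gamma$ by
\[
\Gamma(q)^2=\sum_x\big||x|^{-2}-k_*^{-2}\big|\,u_x .
\]
The differences $|x|^{-2}-k_*^{-2}$ all have one sign, so the triads conserve $\Gamma$. Damping does not increase $\Gamma$, and forcing for time $t$ increases it by at most $Ct$. Start from any $q$ supported in the shell. Then $\E\Gamma\leq Cn$ throughout the first $n$ cycles. A damping step lowers $H$ by at most $C\Gamma$, and a forcing step lowers it by at most $C\tau$. This gives \eqref{eq:slow}.

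In the remaining case the forcing is laminar and some lowest index $x$ is undamped. The span of the lowest coordinates is invariant, and all triad fields vanish on it. Starting from a multiple of $e_x$, the coordinate $q_x$ is moved only by the forcing. So \eqref{eq:slow} holds again.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mix}}
Since $\overline F=\sA$, the forcing is not laminar and Theorem~\ref{thm:main}(ii) holds. Let $U$ be the function it provides for $r=1$.

\emph{Step 1: the origin is accessible.} By Lemma~\ref{lem:drift}, if $|q|$ is large then $\E_q|X_n|<|q|/2$ for some $n$. So some finite sequence of cycles, run for suitable times, halves $|q|$. Multiplying a trajectory by $s>0$ gives another trajectory, with triad times divided by $s$, forcing times multiplied by $s$, and damping times unchanged. Hence the norm of every $q\neq0$ can be halved, and every open ball $O$ about $0$ can be reached from every $q$.

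The times have full support, so $\cP_n(q,O)>0$ for some $n$. This remains true for all larger $n$, by using short times. The function $q\mapsto\cP_n(q,O)$ is lower semicontinuous. Therefore, on any given compact set, it is bounded below by a positive constant for some $n$.

\emph{Step 2: brackets span $\R^d$.} Let $\mathcal C\subset\R^d$ be the space of constant fields in the Lie algebra generated by the splitting. It contains every $\beta^p$. If $b\in\mathcal C$, then $[b,[b,V_T]]=2V_T(b)\in\mathcal C$. So $\mathcal C$ is invariant under the triad flows.

Take $b\in\mathcal C$ with maximal support. This support contains $F$ and the support of each $V_T(b)$, so it equals $\overline F=\sA$. Let $b(t)$ be the orbit of $b$ under a top $\{x,y,z\}$. By \eqref{eq:pendulum}, $b_y(t_0)=0$ for some $t_0\in\R$. Equation \eqref{eq:triad} is invariant under reversing both time and the sign of $q_y$. Hence $b(0)-b(2t_0)=2b_ye_y$, and so $e_y\in\mathcal C$.

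As we saw in the proof of Lemma~\ref{lem:dich}, this covers all indices whose mode is not $(1,0)$, $(0,1)$ or $(N,N)$. If $\mathcal C$ contains two basis vectors of a top, then evaluating $V_T$ at their sum gives the third. The relations
\[
(1,0)+(1,1)=(2,1),\quad(0,1)+(1,1)=(1,2),\quad(1,0)+(N-1,N)=(N,N)
\]
now show that $\mathcal C=\R^d$.

\emph{Step 3: minorization.} We use the following result from \cite[Section 3]{AMM}, which builds on \cite{BH,BLMZ}. Suppose that the Lie algebra of a splitting spans $\R^d$ at a point, and run the cycles in a fixed order. Then for some $n$, uniformly on a neighborhood of that point, the $n$-step kernel dominates a positive multiple of Lebesgue measure on a nonempty open set. The fixed order has probability $(m!)^{-n}$, so the same holds for $\cP_n$. We apply this at the origin. With Step~1, it shows that for every compact set there are $n$, $c>0$ and a probability measure $\nu$ such that $\cP_n(q,\cdot)\geq c\nu$ on that set.

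Harris' theorem \cite{HaM} states the following. Suppose that a kernel $P$ satisfies $P\widetilde U\leq\tilde\rho\,\widetilde U+\widetilde C$, with $\widetilde U\geq0$ and $\tilde\rho<1$. Suppose also that it has such a minorization on $\{\widetilde U\leq R\}$ for some $R>2\widetilde C/(1-\tilde\rho)$. Then $P$ has a unique invariant probability measure, and the total variation distance from $P^k(q,\cdot)$ to it is at most $Ce^{-ck}(1+\widetilde U(q))$.

Take $\widetilde U=\sqrt U\leq CH$, whose sublevel sets are bounded. By Jensen's inequality the drift condition holds for every $P=\cP_n$, $n\geq1$, with $\tilde\rho=\sqrt\rho$ and with $\widetilde C$ independent of $n$. So the theorem applies to a suitable $\cP_n$. Stationary measures of $\cP$ exist and are invariant for $\cP_n$, so there is exactly one. The bound extends to intermediate times because $\cP$ does not increase total variation distance. \qed

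\subsection{Proof of Theorem~\ref{thm:lower}}
Put
\[
Z=1+\sum_{x\notin\sK}u_x,\qquad Q=1+\log(H^2/Z)\geq1,\qquad\Psi=HQ^{-\gamma}\geq c .
\]
We claim that for every flow $a$,
\begin{equation}\label{eq:lower}
\sP_aH\geq H-C\Psi\qquad\text{and}\qquad\sP_a\Psi\leq C\Psi .
\end{equation}
Iterating over $mn$ flows then gives $\cP_nH\geq H-C^n\Psi$. This proves the theorem, since $Q=1+2\log H$ when $q$ is supported in $\sK$.

For the first bound, note that triads conserve $H$ and forcing lowers it by at most $C\tau$. Damping lowers it by at most $\sqrt Z=He^{(1-Q)/2}\leq C\Psi$.

For the second bound, write $Q_\tau$ for the value of $Q$ after the flow. Under damping or forcing, $H$ grows by a factor of at most $1+C\tau$, and $Q_\tau\geq\max(1,Q-C\tau)$. So $Q/Q_\tau\leq1+C\tau$, which suffices. A rotation conserves $Z$, and so does a top with no index in $\sK$. If a top has an outer index in $\sK$, it conserves a positive combination of the other two squares. Then $Z$ grows by at most a bounded factor, and $Q/Q_\tau\leq C$.

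It remains to treat a top whose middle index lies in $\sK$. Since $\gamma<1$, it suffices to prove that
\begin{equation}\label{eq:tail}
\PP(Q_\tau\leq t)\leq Ct/Q,\qquad t\geq1 .
\end{equation}
We may assume that $Q$ is large and $t\leq Q/2$. Initially $\xi+D\leq\xi_-:=CH^2e^{-Q}$. The flow raises $Z$ by at most $(A+B)\xi_\tau$. So $Q_\tau\leq t$ forces $\xi_\tau\geq\xi_+:=cH^2e^{-t}$, and we may assume $M>\xi_+$. We have $\log(\xi_+/\xi_-)\geq Q/3$ and $\log(M/\xi_+)\leq Ct$. By \eqref{eq:pendulum}, each sojourn of $\xi$ above $\xi_+$ lasts at most
\[
\frac1\omega\int_{\xi_+}^M\frac{d\xi}{\xi\sqrt{M-\xi}}\leq\frac{Ct}{\sqrt M}.
\]
It is immediately preceded by a monotone climb from $\xi_-$ to $\xi_+$, which lasts at least
\[
\frac1{2\omega}\int_{\xi_-}^{\xi_+}\frac{d\xi}{\xi\sqrt{2M}}\geq\frac{cQ}{\sqrt M}.
\]
The density of $\tau$ is decreasing. So the probability that $\tau$ falls in a sojourn is at most $Ct/Q$ times the probability that it falls in the preceding climb. The climbs are disjoint, and summing over them gives \eqref{eq:tail}. This proves \eqref{eq:lower}. \qed

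\end{document}
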